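\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cut}{cut}

\title{Online Chain Partitioning via Small Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bosek, Kierstead, Krawczyk, Matecki and Smith proved that posets of width $w$ can be partitioned online into $w^{6.5\lg w+7}$ chains. We give a much shorter proof, which yields $w^{6.5\lg w+2.5}$ and assumes only Dilworth's Theorem. Regular posets and ladders are replaced by a single parameter, the largest number of edges of the Hasse diagram that enter an upset.
\end{abstract}

\maketitle

\section{Introduction}

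An \emph{online poset} is a finite poset $P$ whose vertices $x_1,\dots,x_n$ are revealed one at a time. At time $t$ one sees the subposet $P_t$ induced by $x_1,\dots,x_t$. An \emph{online chain partitioning algorithm} must then put $x_t$ into a chain, deterministically and permanently. Let $\val(\mathcal P_w)$ be the least number of chains with which such an algorithm can handle all posets of width at most $w$. We write $\lg$ for the logarithm to base $2$.

Offline, $w$ chains suffice by Dilworth's Theorem \cite{Dil}. In 1981 Kierstead \cite{K} proved $\val(\mathcal P_w)\le(5^w-1)/4$ and asked for a polynomial bound. The known lower bounds are quadratic; see \cite{survey}. Bosek and Krawczyk \cite{BK15} obtained the first bound of the form $w^{O(\lg w)}$. A simpler proof was then found by Bosek, Kierstead, Krawczyk, Matecki and Smith.

\begin{theorem}[\cite{BKKMS}]\label{thm:old}
$\val(\mathcal P_w)\le w^{6.5\lg w+7}$.
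\end{theorem}

A version with $3$ in place of $7$ is stated in Smith's thesis \cite{Smith}. The proof in \cite{BKKMS} maintains a chain in the lattice of maximum antichains, makes disjoint copies of its members, and deletes relations to obtain a \emph{regular poset}. It shows that regular posets contain no long \emph{ladders}, and concludes with the theorem of Kierstead and Smith \cite{KS} on First-Fit in ladder-free posets. Later Bosek and Krawczyk \cite{BK21} reached $w^{O(\lg\lg w)}$, the best bound we know of, by a more involved argument that again starts from regular posets. Our aim is a short proof of Theorem~\ref{thm:old}, and we obtain slightly more.

\begin{theorem}\label{thm:main}
$\val(\mathcal P_w)\le w^{6.5\lg w+2.5}$ for every positive integer $w$.
\end{theorem}

An \emph{edge} of a poset $R$ is a pair $xy$ such that $x<_Ry$ and no vertex lies strictly between $x$ and $y$. It \emph{enters} an upset (an upward closed set) $U$ if $x\notin U$ and $y\in U$. Let $\cut(R)$ be the largest number of edges entering one upset. Call $R$ \emph{bounded} if it has a least vertex $\hat0$ and a greatest vertex $\hat1$. The algorithm \emph{First-Fit} puts each new vertex into the first chain that can accept it, opening a new chain if there is none. Theorem~\ref{thm:main} follows from two lemmas.

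\begin{lemma}\label{lem:reduction}
Let $P$ be an online poset of width $w\ge2$, and let $X$ be the set of vertices $x_t$ that lie in a $w$-element antichain of $P_t$. There is a bounded poset $R$ of width $w$, whose vertex set contains $X$, such that
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} every chain of $R$ contained in $X$ is a chain of $P$;
\item\label{R2} the restriction of $R$ to $X\cap P_t$ is determined by $P_t$ and $w$; and
\item\label{R3} $\cut(R)\le w^3$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:FF}
Let $m\ge1$, and let $R$ be a bounded poset with $\cut(R)\le m$. On any subposet of $R$ of width at most $w$, presented in any order, First-Fit uses at most $w^{2\lg m+0.5\lg w+1.5}$ chains.
\end{lemma}

Several ideas come from earlier work. Reducing the width by one at each stage goes back to \cite{K}. Deleting relations that no optimal chain partition uses, and then running First-Fit, is the plan of \cite{BK15,BKKMS}. The proof of Lemma~\ref{lem:FF} takes from \cite{KS} the choice of an extremal antichain, and of vertices incomparable to half of it. The simplification has two sources. First, $R$ is defined directly from the optimal chain partitions, so the chain of antichains, the copies and the regularity conditions disappear. Second, small cuts allow one application of the pigeonhole principle to replace the nested Erd\H{o}s--Szekeres arguments of \cite{KS}.

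Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} gives the algorithm, derives Theorem~\ref{thm:main} from the lemmas, and constructs $R$. Section~\ref{sec:cuts} finishes the proof of Lemma~\ref{lem:reduction}, and Section~\ref{sec:FF} proves Lemma~\ref{lem:FF}. Section~\ref{sec:remarks} comments on the limits of the method.

\section{Preliminaries}\label{sec:prelim}

For an antichain $A$ of $P$, let $D(A)=\{z: z<_Pa\text{ for some }a\in A\}$ and $D[A]=D(A)\cup A$. A vertex is \emph{below} $A$ if it is in $D(A)$, and \emph{above} $A$ is defined dually. If $A$ is a maximum antichain, every vertex outside $A$ is either below or above $A$, and not both.

Dilworth's Theorem says that a finite poset of width $w$ has a partition into $w$ chains. We call this a \emph{Dilworth partition}. Each of its chains $C$ meets each maximum antichain $A$ in exactly one vertex $c$. Since $A$ is an antichain, every $z\in C$ satisfies
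\begin{equation}\label{eq:side}
z\in D(A)\iff z<_Pc,\qquad\qquad z\in D[A]\iff z\le_Pc.
\end{equation}

A \emph{Grundy sequence} is a sequence $F_1,\dots,F_k$ of disjoint nonempty chains such that, whenever $i<j$, each vertex of $F_j$ is incomparable to some vertex of $F_i$. Its \emph{width} is the width of $F_1\cup\dots\cup F_k$. The chains produced by First-Fit form a Grundy sequence.

\section{The online algorithm}\label{sec:alg}

\subsection{Overview}
We define an algorithm $\mathfrak A_w$ for posets of width at most $w$. The algorithm $\mathfrak A_1$ uses a single chain. For $w\ge2$, the algorithm $\mathfrak A_w$ treats the new vertex $x_t$ as follows.
\begin{enumerate}
\item If $x_t$ lies in a $w$-element antichain of $P_t$, that is, if $x_t\in X$, assign it a chain by running First-Fit on the restriction of $R$ to $X$.
\item Otherwise pass $x_t$ to $\mathfrak A_{w-1}$, which has its own chains.
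\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last presented vertex of any $w$-element antichain is in $X$, so the poset passed to $\mathfrak A_{w-1}$ has width at most $w-1$. Step (1) occurs only if $P$ has width $w$. It can be performed online by \ref{R2}, and it produces chains of $P$ by \ref{R1}. By \ref{R3} and Lemma~\ref{lem:FF} with $m=w^3$, it uses at most $w^{6.5\lg w+1.5}$ chains. Hence $\mathfrak A_w$ uses at most $\sum_{v=1}^{w}v^{6.5\lg v+1.5}\le w^{6.5\lg w+2.5}$ chains.
\end{proof}

\subsection{The poset $R$}
Let $P$ have width $w\ge2$. A \emph{level} is a $w$-element antichain of $P$. Let $V_t$ be the union of the levels contained in $P_t$, ordered as in $P$. Then $V_1\subseteq\dots\subseteq V_n=:V$ and $X\cap P_t\subseteq V_t$, and every nonempty $V_t$ has width $w$. For $a,b\in V_t$ write
\[
a\le_tb\quad\text{if $a\le_Pb$ and some Dilworth partition of $V_t$ has $a$ and $b$ in the same chain.}
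\]
Let $\le_R$ be the transitive closure of the union of the relations $\le_1,\dots,\le_n$. This is a partial order on $V$ contained in $\le_P$, which gives \ref{R1}. Add new least and greatest vertices $\hat0$ and $\hat1$ to obtain $R$. The chains of a Dilworth partition of any $V_t$ are chains of $R$. Taking $t=n$ shows that $R$ has width $w$.

It remains to check that later vertices create no new relations between earlier ones. A Dilworth partition of $V_t$ restricts to one of each nonempty $V_s$ with $s\le t$. Therefore
\begin{equation}\label{eq:restrict}
\text{if $s\le t$, $\ a,b\in V_s$ and $a\le_tb$, then $a\le_sb$.}
\end{equation}
Moreover, each $\le_t$ is transitive, by the splicing familiar from Perles's proof of Dilworth's Theorem \cite{Perles}. Indeed, let partitions $\mathcal C$ and $\mathcal D$ witness $a\le_tb$ and $b\le_tc$, and let $A\subseteq V_t$ be a level containing $b$. For each $u\in A$, join the part of its $\mathcal C$-chain up to $u$ with the part of its $\mathcal D$-chain from $u$ on. By \eqref{eq:side} these $w$ chains partition $V_t$, and they witness $a\le_tc$.

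\begin{proof}[Proof of \ref{R2}]
Let $a,b\in V_t$ with $a<_Rb$, and take a shortest sequence
\[
a=z_0\le_{t_1}z_1\le_{t_2}\dots\le_{t_k}z_k=b.
\]
Let $s$ be least such that $V_s$ contains all its terms, and suppose $s>t$. Then $z_i\notin V_{s-1}$ for some $0<i<k$, so $t_i,t_{i+1}\ge s$. By \eqref{eq:restrict} we have $z_{i-1}\le_sz_i\le_sz_{i+1}$, and by transitivity $z_i$ can be omitted, a contradiction. Thus all terms lie in $V_t$, and by \eqref{eq:restrict} we may take all $t_i\le t$. So on $V_t$ the order $\le_R$ is the transitive closure of the union of $\le_1,\dots,\le_t$, which depends only on $P_t$ and $w$.
\end{proof}

\section{$R$ has small cuts}\label{sec:cuts}

Fix a Dilworth partition $\mathcal C$ of $V$ and an upset $U$ of $R$. The sets $D(A)$ and $D[A]$ always refer to the order of $P$. We show that an edge entering $U$ has the same position, relative to the levels of its time, as the place where some chain of $\mathcal C$ enters $U$.

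\begin{prop}\label{prop:chain}
Let $xy$ be an edge of $R$ entering $U$, with $x\le_ty$. Then there is a chain $C\in\mathcal C$ such that for every level $A\subseteq V_t$,
\begin{equation}\label{eq:label}
x\in D(A)\iff y\in D[A]\iff A\cap C\subseteq U.
\end{equation}
\end{prop}

\begin{proof}
For $z\in V_t$, let $\sigma(z)$ be the set of levels $A\subseteq V_t$ with $z\in D(A)$, and let $\sigma[z]$ be the set of those with $z\in D[A]$. By \eqref{eq:side}, if $b$ is the successor of $a$ in a chain of a Dilworth partition of $V_t$, then $\sigma(a)=\sigma[b]$.

Let $\mathcal D$ be a Dilworth partition witnessing $x\le_ty$. As $xy$ is an edge of $R$, the successor of $x$ in $\mathcal D$ is $y$. Put
\[
\Sigma=\sigma(x)=\sigma[y],\qquad S=\{a\in V_t:\sigma(a)=\Sigma\},\qquad T=\{b\in V_t:\sigma[b]=\Sigma\}.
\]
The set $\Sigma$ contains a level through $y$ and omits a level through $x$. By \eqref{eq:side}, in any Dilworth partition of $V_t$, the top $a$ of a chain has $\sigma(a)=\emptyset$, and the bottom $b$ of a chain has every level of $V_t$ in $\sigma[b]$. So no vertex of $S$ is a top and no vertex of $T$ is a bottom. Hence \emph{in every Dilworth partition of $V_t$, taking successors is a bijection from $S$ to $T$.}

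For $\mathcal D$, this bijection maps $S\cap U$ into $T\cap U$ and misses $y$. Thus $|S\cap U|<|T\cap U|$. Now use the bijection given by the restriction of $\mathcal C$ to $V_t$. It must take some $a\in S\setminus U$ to some $b\in T\cap U$. Let $C\in\mathcal C$ be the chain containing $a$ and $b$. For a level $A\subseteq V_t$ with $A\cap C=\{c\}$, we have $c\in U$ if and only if $b\le_Pc$. By \eqref{eq:side} this holds if and only if $A\in\sigma[b]=\Sigma$, which is \eqref{eq:label}.
\end{proof}

\begin{proof}[Proof of \ref{R3}]
Each of the $w$ chains $C\cup\{\hat0,\hat1\}$, $C\in\mathcal C$, contains at most one edge entering $U$. Any other edge $xy$ entering $U$ has $x\in C'$ and $y\in C''$ for distinct $C',C''\in\mathcal C$. Being an edge, it satisfies $x\le_ty$ for some $t$. Fix such a $t$ and a chain $C$ from Proposition~\ref{prop:chain}, and label the edge $(C,C',C'')$.

Suppose edges $xy$ and $x'y'$, with times $t\le t'$, have the same label. Every level $A\subseteq V_t$ is also contained in $V_{t'}$, so \eqref{eq:label} gives
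\[
x\in D(A)\iff x'\in D(A),\qquad\qquad y\in D[A]\iff y'\in D[A].
\]
Choosing $A$ through $x$, we get $x\le_Px'$ from \eqref{eq:side}. Choosing $A$ through $y$, we get $y'\le_Py$. As $C'$ and $C''$ are chains of $R$, it follows that $x\le_Rx'<_Ry'\le_Ry$. Since $xy$ is an edge, $x'=x$ and $y'=y$.

So distinct edges have distinct labels, and at most $w+w^2(w-1)\le w^3$ edges enter $U$. This completes the proof of Lemma~\ref{lem:reduction}.
\end{proof}

\section{First-Fit on posets with small cuts}\label{sec:FF}

\begin{proof}[Proof of Lemma~\ref{lem:FF}]
All comparisons in this proof are in $R$. Let $g(v)$ be the greatest length of a Grundy sequence in $R$ of width at most $v$. Then $g$ is nondecreasing and $g(1)=1$. We claim that
\begin{equation}\label{eq:rec}
g(v)\le g(v-1)+2m^2g(\lfloor v/2\rfloor)\qquad\text{for }v\ge2.
\end{equation}

Let $F_1,\dots,F_k$ be a Grundy sequence of width exactly $v$; smaller widths are covered by the term $g(v-1)$. Choose a $v$-element antichain $A$ in its union so that $N=\min\{i:F_i\cap A\ne\emptyset\}$ is as large as possible. Then $F_{N+1},\dots,F_k$ has width less than $v$, so $k\le N+g(v-1)$. It remains to bound $N$.

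\emph{For each $i\le N$, some $z_i\in F_i$ is comparable to at least one and at most $v/2$ vertices of $A$.} For $i=N$, take $z_i\in A$. For $i<N$, the chain $F_i$ splits into a part below $A$ and a part above $A$. Each $a\in A$ is incomparable to some vertex of $F_i$. It is then also incomparable to the top of the lower part or to the bottom of the upper part, according to which part contains that vertex. One of these at most two vertices is therefore incomparable to at least half of $A$, and we take it as $z_i$.

Let $h(z)=|\{a\in A:a\le z\}|$, and let $I$ be the set of those $i\le N$ for which $z_i$ is in or above $A$. Thus $1\le h(z_i)\le v/2$ for $i\in I$. We show that $|I|\le m^2g(\lfloor v/2\rfloor)$. Reversing the order does not change $\cut(R)$, so the same bound holds for the remaining indices, and \eqref{eq:rec} follows.

The sets $U_1=\{z:h(z)\ge1\}$ and $U_2=\{z:h(z)>v/2\}$ are upsets that contain $\hat1$ but not $\hat0$. For $i\in I$, extend $F_i$ to a maximal chain of $R$. On this chain let $p_i$ be the least vertex in $U_1$, and let $q_i$ be the greatest vertex outside $U_2$. Then $p_i\le z_i\le q_i$. Also $p_i$ is the upper end of an edge entering $U_1$, and $q_i$ is the lower end of an edge entering $U_2$. So the pair $(p_i,q_i)$ takes at most $m^2$ values. Fix one value $(p,q)$, let $J$ be the set of indices that have it, and let $K=\{z:p\le z\le q\}$. It suffices to show that the nonempty chains $F_i\cap K$, $i\in J$, form a Grundy sequence of width at most $v/2$.

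Let $i<j$ be in $J$, and let $y\in F_j\cap K$. Some $z\in F_i$ is incomparable to $y$. Now $z$ is comparable to both $p$ and $q$, and either of $z\le p$ and $z\ge q$ would make it comparable to $y$. Hence $z\in K$, and the sequence is Grundy.

Finally, let $A'=\{a\in A:a\not\le q\}$, so that $|A'|\ge v/2$. Every $z\in K$ is incomparable to every $a\in A'$. Indeed, $a\le z$ would give $a\le q$, while $z<a$ would put $p$ below $A$, contrary to $h(p)\ge1$. So any antichain in our sequence can be enlarged by $A'$ to an antichain in $F_1\cup\dots\cup F_k$, and thus has size at most $v/2$. This proves \eqref{eq:rec}.

Summing \eqref{eq:rec} gives $g(v)\le1+2m^2(v-1)g(\lfloor v/2\rfloor)\le2m^2v\,g(\lfloor v/2\rfloor)$. The function $f(v)=v^{2\lg m+0.5\lg v+1.5}$ is increasing for real $v\ge1$, and it satisfies $f(1)=1$ and $f(v)=2m^2v\,f(v/2)$. By induction, $g(w)\le f(w)$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

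On posets of width less than $w$, the algorithms $\mathfrak A_w$ and $\mathfrak A_{w-1}$ act identically. So the bound of Theorem~\ref{thm:main} is achieved by a single algorithm that does not know the width in advance.

The examples that limit the ladder method also limit Lemma~\ref{lem:FF}. Let $w=2^k\ge2$. Section~6 of \cite{BKKMS} describes a bounded poset $H$ of width $2$, with $\binom{w+1}{2}+1$ vertices, whose $k$th lexicographic power $H^k$ has width $w$ and can force First-Fit to use $w^k=w^{\lg w}$ chains. Here $H^0$ is a single vertex, and $H^{j+1}$ is obtained by substituting $H^j$ for each vertex of $H$. The poset $H$ has at most $w(w+1)$ edges, and an upset of $H^{j+1}$ splits at most two copies of $H^j$. Hence $\cut(H^{j+1})\le2\cut(H^j)+w(w+1)$, which gives $\cut(H^k)\le(w-1)w(w+1)<w^3$. A polynomial bound on $\val(\mathcal P_w)$ would therefore need either an algorithm other than First-Fit or more information about $R$ than its width and its cuts.

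\end{document}
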